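\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\R{\mathbb{R}}
\newcommand\card[1]{\left|{#1}\right|}
\newcommand\norm[1]{\|{#1}\|}
\newcommand\power[1]{\{0,1\}^{#1}}
\newcommand\inner[2]{\langle{#1},{#2}\rangle}
\newcommand\eps{\varepsilon}
\newcommand\var{{\sf var}}
\newcommand\fh{\widehat{f}}
\newcommand\gh{\widehat{g}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{A Short Proof of the Kelman--Kindler--Lifshitz--Minzer--Safra\\ Bounds on Fourier Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelman, Kindler, Lifshitz, Minzer and Safra proved the Fourier--Entropy Conjecture up to a logarithmic factor. In particular, they showed that the spectrum of a Boolean function $f$ of constant variance is concentrated on $2^{O(I[f]\log I[f])}$ characters, where $I[f]$ is the total influence.

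We give a short proof of their entropy, min-entropy and concentration theorems, at full strength and with explicit constants. Each follows in a few lines from the inequality
\[
\sum_{S\neq\emptyset}|S|^{-20}\,|\fh(S)|^{2-\frac{2}{4|S|-1}}\leq I[f],
\]
which we prove by induction on the number of variables. The inductive step splits the variables into two random parts and applies hypercontractivity to each. It adapts a scheme from recent work on the Bohnenblust--Hille inequality.
\end{abstract}

\section{Introduction}
The influence of a coordinate $i$ on $f\colon\power{n}\to\power{}$ is $I_i[f]=\Pr_x[f(x)\neq f(x\oplus e_i)]$, where $x$ is uniform, and the total influence is $I[f]=\sum_i I_i[f]$. Suppose that $f$ has constant variance and $I[f]\leq K$. Then some coordinate has influence $e^{-O(K)}$, by the KKL Theorem~\cite{KKL}, and $f$ is close to a function of $e^{O(K)}$ coordinates, by Friedgut's theorem~\cite{Friedgut}. Neither statement has content once $K$ is a large multiple of $\log n$.

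Bourgain and Kalai~\cite{BK} went beyond this range for functions with many symmetries. Kelman, Kindler, Lifshitz, Minzer and Safra~\cite{KKLMS} developed their method into a theorem about all Boolean functions. The purpose of this paper is to give a simple proof of that theorem.

\subsection{The Fourier--Entropy Conjecture}
The Fourier entropy and the Fourier min-entropy of $f$ are
\[
H[\fh]=\sum_{S}\fh(S)^2\log\frac{1}{\fh(S)^2},
\qquad\qquad
H_\infty[\fh]=\min_S\log\frac{1}{\fh(S)^2}.
\]
Friedgut and Kalai~\cite{FK} conjectured that $H[\fh]=O(I[f])$ for every Boolean $f$. This is known for various classes of functions; see~\cite{OWZ}, and~\cite{PS} for a recent account. For general functions there are the bounds of~\cite{KKLMS}, stated below, and the bound $O(I[f]+\sum_i I_i[f]\log(1/I_i[f]))$ of Han~\cite{Han}, which can lose a factor of $\log n$.

\subsection{Main results}
For non-constant $f$, put $\tilde I[f]=I[f]/\var(f)$; this is always at least $4$. The first theorem finds a large Fourier coefficient.

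\begin{thm}\label{thm:min}
For every non-constant $f\colon\power{n}\to\power{}$ there is a set $S$ with $1\leq|S|\leq\tilde I[f]$ and
$|\fh(S)|\geq \tilde I[f]^{-44|S|}$. Consequently, $H_\infty[\fh]\leq 88\,\tilde I[f]\log\tilde I[f]$.
\end{thm}

The second says that the small coefficients carry little weight.

\begin{thm}\label{thm:conc}
Let $f\colon\power{n}\to\power{}$ be non-constant, let $\eta\in(0,1]$, and put $D=\tilde I[f]/\eta$. Then
\[
\sum_S\fh(S)^2\,1_{|\fh(S)|\leq D^{-44D}}\leq\eta\cdot\var(f).
\]
\end{thm}

The third bounds the entropy of each low-degree part $f^{\leq D}=\sum_{|S|\leq D}\fh(S)\chi_S$.

\begin{thm}\label{thm:ent}
For every $f\colon\power{n}\to\power{}$ and every $D\in\mathbb{N}$,
\[
H[\widehat{f^{\leq D}}]\leq 84\sum_{1\leq|S|\leq D}|S|\log(|S|)\,\fh(S)^2+5\,I[f].
\]
\end{thm}

These statements contain Theorems 1.1, 1.2 and 1.3 of~\cite{KKLMS}, respectively.\footnote{We use the numbering of the arXiv version. From its Section 2 onwards, \cite{KKLMS} divides influences by $4$, which affects only the constants.} There, the first lower bound is $2^{-C|S|\log(1+\tilde I[f])}\sqrt{\var(f)}$, the threshold in the second theorem is $2^{-C(\eta)\tilde I[f]\log(1+\tilde I[f])}$, and the third theorem has $\log(|S|+1)$ in place of $\log|S|$. The applications given there, to agnostic learning and to symmetric functions, use only these statements and carry over unchanged.

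We deduce all three theorems from the inequality in the abstract, which is Theorem~\ref{thm:main}. The same inequality also gives the two-function estimate that is the main technical result of~\cite{KKLMS} (see Section~\ref{sec:two}). The only non-trivial fact we quote is the hypercontractive inequality.

\paragraph{Relation to earlier work.}
The idea of lowering degrees by restrictions before applying hypercontractivity goes back to~\cite{BK}. In~\cite{KKLMS} it is implemented with random partitions, by induction along a sequence of degrees. That induction tracks a pair of functions, a sequence of thresholds for generalized influences and three error terms, and it needs a separate argument for small degrees. It is the only earlier proof of these theorems that we know of. Our induction tracks one quantity attached to one function, and has no parameters to choose.

The shape of our inductive step comes from the \emph{weighted bootstrap} of Pellegrino and Teixeira~\cite{PT}, which was carried over to the hypercube by Ivanisvili~\cite{Iva} and by Slote, Tseng and Volberg~\cite{STV}. These works prove Bohnenblust--Hille inequalities: for $f$ of degree $m$, they bound the $\ell_{2m/(m+1)}$ norm of $\fh$ by ${\sf poly}(m)\norm{f}_\infty$. Three of the ideas we use appear there: weighting level $d$ by a negative power of $d$, keeping only the sets that a random bipartition splits evenly, and applying hypercontractivity to the rows and columns of the resulting matrix. A link between Bohnenblust--Hille inequalities and the Fourier--Entropy Conjecture was noted earlier in~\cite{ACKSW}.

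Those inequalities do not apply directly to our problem, since a function of small total influence may have very large degree, and its low-degree part need not be bounded. We add two things. First, the scheme can be run against total influence, with no assumption on the degree. Second, for a suitable choice of exponents, its mixed-norm inequality (in the style of Blei~\cite{Blei}) and the accompanying uses of Minkowski's inequality can be replaced by an inequality between three numbers, Lemma~\ref{lem:split}. The argument then works one coefficient at a time.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:part} contains two elementary lemmas. We prove the main inequality in Section~\ref{sec:main} and derive its consequences in Section~\ref{sec:impl}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notations.} Logarithms are natural, $0\log(1/0)=0$, and $\bar J=[n]\setminus J$. Expectations and norms on the hypercube refer to the uniform measure. For an integer $d\geq1$ we put
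\[
\eps_d=\frac{1}{4d-1},\qquad\qquad q_d=2-2\eps_d\in[4/3,2).
\]

\subsection{Fourier analysis and influences}
We write $f=\sum_S\fh(S)\chi_S$, where $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$; see~\cite{OD} for background. It costs nothing to allow functions $f\colon\power{n}\to[0,1]$. For these we define
\[
I_i[f]=\E_x\card{f(x)-f(x\oplus e_i)},\qquad\qquad I[f]=\sum_{i}I_i[f],
\]
which agrees with the introduction when $f$ is Boolean. The function $\frac12(f(x)-f(x\oplus e_i))$ has Fourier expansion $\sum_{S\ni i}\fh(S)\chi_S$ and is bounded by $\frac12$ in absolute value. Hence
\begin{equation}\label{eq:infl}
|\fh(\{i\})|\leq\tfrac12 I_i[f],\qquad\qquad \sum_{S\ni i}\fh(S)^2\leq\tfrac14 I_i[f],
\end{equation}
and the second inequality is an equality for Boolean $f$. Summing it over $i$ gives
\begin{equation}\label{eq:poincare}
\var(f)=\sum_{S\neq\emptyset}\fh(S)^2\leq\sum_S|S|\fh(S)^2\leq\tfrac14 I[f].
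\end{equation}

\subsection{Random restrictions}
For $J\subseteq[n]$ and $z\in\power{\bar J}$, let $f_{\bar J\to z}$ be the function on $\power{J}$ obtained by setting the coordinates in $\bar J$ to $z$. Directly from the definitions, for all $A\subseteq J$,
\begin{equation}\label{eq:restr}
\widehat{f_{\bar J\to z}}(A)=\sum_{B\subseteq\bar J}\fh(A\cup B)\chi_B(z),
\qquad\qquad
\E_z I[f_{\bar J\to z}]=\sum_{i\in J}I_i[f].
\end{equation}

\subsection{Hypercontractivity}
\begin{thm}[{\cite{Bonami}; see \cite[Theorem 9.21]{OD}}]\label{thm:hyp}
For $t\geq2$, every $g\colon\power{n}\to\R$ of degree at most $k$ satisfies $\norm{g}_t\leq(t-1)^{k/2}\norm{g}_2$.
\end{thm}

We use the dual form, with an exponent so close to $2$ that the loss is an absolute constant.

\begin{corollary}\label{cor:hyp}
For every $h\colon\power{n}\to\R$ and every integer $a\geq1$, we have $\norm{h^{\leq 3a}}_2^{q_a}\leq27\,\norm{h}_{q_a}^{q_a}$.
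\end{corollary}
\begin{proof}
Let $t$ be the exponent conjugate to $q_a$. Then $t-1=1+\frac{2}{4a-3}\leq3^{1/a}$: this is an equality for $a=1$, and for $a\geq2$ we have $1+\frac{2}{4a-3}\leq1+\frac1a\leq e^{1/a}$. Put $g=h^{\leq3a}$. By H\"older's inequality and Theorem~\ref{thm:hyp},
\[
\norm{g}_2^2=\inner{g}{h}\leq\norm{g}_t\norm{h}_{q_a}\leq\sqrt{27}\,\norm{g}_2\norm{h}_{q_a}.
\]
Thus $\norm{g}_2\leq\sqrt{27}\,\norm{h}_{q_a}$, and we raise this to the power $q_a\leq2$.
\end{proof}

\section{Partitions and degree reduction}\label{sec:part}
\subsection{Random partitions}
We say that $J\subseteq[n]$ \emph{balances} a non-empty set $S$ if both $|S\cap J|$ and $|S\cap\bar J|$ are at most $\frac34|S|$. In that case both parts are non-empty, and neither is more than three times as large as the other.

\begin{lemma}\label{lem:bal}
If $|S|\geq2$, then a uniformly random $J\subseteq[n]$ balances $S$ with probability at least $1/5$.
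\end{lemma}
\begin{proof}
Let $d=|S|$. If $d\leq4$, it suffices that both parts be non-empty, which has probability $1-2^{1-d}\geq1/2$. If $d\geq5$, note that $|S\cap J|$ has mean $d/2$ and variance $d/4$. By Chebyshev's inequality, it deviates from its mean by more than $d/4$ with probability at most $4/d\leq4/5$.
\end{proof}

\subsection{Splitting a coefficient}
The next lemma passes from degree $a+b$ to degrees $a$ and $b$. It is the reason for our choice of $\eps_d$.

\begin{lemma}\label{lem:split}
For all integers $a,b\geq1$ and all $p,r,s>0$,
\[
p^{1-\eps_{a+b}}\leq p\,r^{-\eps_a}+p\,s^{-\eps_b}+rs.
\]
\end{lemma}
\begin{proof}
Write $p=u^{4(a+b)-1}$, so that the left-hand side is $p/u=u^{4a-1}u^{4b-1}$. If $r\leq u^{4a-1}$, then the first term on the right is at least $p/u$. If $s\leq u^{4b-1}$, then the second one is. Otherwise the third one is.
\end{proof}

\section{The main technical result}\label{sec:main}
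\subsection{Proof idea}
A family of $N$ equal coefficients on level $d$, of total weight $W$, contributes $W(N/W)^{\eps_d}$ to $\sum_S|\fh(S)|^{q_{|S|}}$. So to show that the weight on level $d$ sits on $d^{O(d)}$ characters, it is enough to bound this sum up to a factor polynomial in $d$.

On level one this is immediate from~\eqref{eq:infl}. For the higher levels, split the variables into $J$ and $\bar J$, and view the coefficients $\fh(A\cup B)$ as a matrix. Lemma~\ref{lem:split} charges each entry to its row or to its column, up to an error term of small total size. By~\eqref{eq:restr}, row $A$ is the Fourier expansion of a coefficient of the restricted function. Hypercontractivity therefore turns the sum over rows into the original sum for the restrictions to $J$, and similarly for columns and $\bar J$. The total influences of these two restrictions add up, on average, to $I[f]$.

This step loses a constant factor. It also shrinks the degree of every balanced set by a constant factor, so the weights $|S|^{-20}$ pay for the loss.

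\subsection{Statement of the main technical result}
\begin{thm}\label{thm:main}
For every $f\colon\power{n}\to[0,1]$,
\[
\Phi(f):=\sum_{S\neq\emptyset}|S|^{-20}\,|\fh(S)|^{q_{|S|}}\leq I[f].
\]
\end{thm}
The proof is by induction on $n$.

\subsection{Base case}
For any $n$, the singletons contribute to $\Phi(f)$ at most half of the allowed amount. Indeed, by~\eqref{eq:infl},
\begin{equation}\label{eq:base}
\sum_i|\fh(\{i\})|^{4/3}\leq\sum_i|\fh(\{i\})|\leq\tfrac12I[f].
\end{equation}
In particular, the theorem holds for $n=1$.

\subsection{Proof of the inductive step}
Let $n\geq2$, and assume the theorem for functions of fewer variables. For $J\subseteq[n]$, let $\Phi_J(f)$ be the part of the sum $\Phi(f)$ that comes from sets balanced by $J$. We will show that, for every $J$,
\begin{equation}\label{eq:goal}
\Phi_J(f)\leq\tfrac1{10}I[f].
\end{equation}
This suffices, since~\eqref{eq:base} and Lemma~\ref{lem:bal} then give
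$\Phi(f)\leq\frac12I[f]+5\E_J\Phi_J(f)\leq I[f]$.

Fix $J$. We may assume that $J$ and $\bar J$ are non-empty, as otherwise no set is balanced. For non-empty $A\subseteq J$ and non-empty $B\subseteq\bar J$, define the truncated row and column weights
\[
r_A=\sum_{B'\subseteq\bar J,\ |B'|\leq3|A|}\fh(A\cup B')^2,
\qquad\qquad
s_B=\sum_{A'\subseteq J,\ |A'|\leq3|B|}\fh(A'\cup B)^2.
\]
Let $S$ be a balanced set with $\fh(S)\neq0$, and put $A=S\cap J$ and $B=S\cap\bar J$. Then $\fh(S)^2$ is a summand of both $r_A$ and $s_B$. Also, since $(4/3)^{20}>300$, the number $300|S|^{-20}$ is at most each of $|A|^{-20}$, $|B|^{-20}$ and $1$. Lemma~\ref{lem:split} with $p=\fh(S)^2$ thus gives
\[
300\,|S|^{-20}|\fh(S)|^{q_{|S|}}\leq
|A|^{-20}\,\fh(S)^2\,r_A^{-\eps_{|A|}}+|B|^{-20}\,\fh(S)^2\,s_B^{-\eps_{|B|}}+r_As_B.
\]
We sum over $S$. The terms $\fh(S)^2$ with a given $A$ add up to at most $r_A$, and those with a given $B$ add up to at most $s_B$. Hence
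\[
300\,\Phi_J(f)\leq
\underbrace{\sum_{A}|A|^{-20}\,r_A^{1-\eps_{|A|}}}_{({\rm I})}
+\underbrace{\sum_{B}|B|^{-20}\,s_B^{1-\eps_{|B|}}}_{({\rm II})}
+\underbrace{\Big(\sum_Ar_A\Big)\Big(\sum_Bs_B\Big)}_{({\rm III})},
\]
where $A$ and $B$ range over the non-empty subsets of $J$ and $\bar J$, respectively.

\paragraph{Upper bounding (I) and (II).}
Fix $A$, let $a=|A|$, and put $h(z)=\widehat{f_{\bar J\to z}}(A)$. By~\eqref{eq:restr} and Parseval, $r_A=\norm{h^{\leq3a}}_2^2$. So Corollary~\ref{cor:hyp} gives
\[
r_A^{1-\eps_a}=\norm{h^{\leq3a}}_2^{q_a}\leq27\,\E_z\big|\widehat{f_{\bar J\to z}}(A)\big|^{q_a}.
\]
Multiply by $a^{-20}$ and sum over $A$. Since $|J|<n$, the induction hypothesis applies to $f_{\bar J\to z}$, and
\[
({\rm I})\leq27\,\E_z\Phi(f_{\bar J\to z})\leq27\,\E_zI[f_{\bar J\to z}]=27\sum_{i\in J}I_i[f].
\]
Exchanging the roles of $J$ and $\bar J$ gives $({\rm II})\leq27\sum_{i\in\bar J}I_i[f]$.

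\paragraph{Upper bounding (III).}
Each of the two factors is a sum of $\fh(S)^2$ over distinct non-empty sets $S$. Therefore $({\rm III})\leq\var(f)^2\leq\var(f)\leq I[f]$, by~\eqref{eq:poincare}.

\paragraph{Combining the bounds.}
We obtain $300\,\Phi_J(f)\leq28\,I[f]$. This proves~\eqref{eq:goal}, and with it Theorem~\ref{thm:main}.\qed

\section{Implications of Theorem~\ref{thm:main}}\label{sec:impl}
\subsection{Fourier entropy: proof of Theorem~\ref{thm:ent}}
Let $|S|=d\geq1$ and $p=\fh(S)^2>0$. The inequality $\log u\leq u$ with $u=d^{-21}p^{-\eps_d}$ reads
$\eps_d\log(1/p)\leq21\log d+d^{-21}p^{-\eps_d}$. Multiplying by $p/\eps_d\leq4dp$, we get
\[
p\log\frac1p\leq84\,p\,d\log d+4\,d^{-20}p^{1-\eps_d}.
\]
Sum this over $1\leq|S|\leq D$. By Theorem~\ref{thm:main}, the last terms add up to at most $4I[f]$. For the empty set, put $\mu=\fh(\emptyset)$. Since $\mu\log(1/\mu)\leq1-\mu$, its contribution is $\mu^2\log(1/\mu^2)\leq2\mu(1-\mu)=2\var(f)\leq I[f]$.\qed

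\subsection{Min-entropy and concentration: proofs of Theorems~\ref{thm:min} and~\ref{thm:conc}}
\begin{corollary}\label{cor:tail}
Let $f\colon\power{n}\to[0,1]$, $D\geq1$ and $\theta\in(0,1]$. Then
\[
\sum_{1\leq|S|\leq D}\fh(S)^2\,1_{|\fh(S)|\leq\theta^{2|S|}}\leq\theta D^{20}I[f].
\]
\end{corollary}
\begin{proof}
If $|S|=d\geq 1$ and $|\fh(S)|\leq\theta^{2d}$, then $|\fh(S)|^{2\eps_d}\leq\theta$, so $\fh(S)^2\leq\theta|\fh(S)|^{q_d}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Let $f$ be Boolean and non-constant, let $\eta\in(0,1]$, and put $D=\tilde I[f]/\eta$. By~\eqref{eq:poincare}, $D\geq4/\eta$. Consider
\[
\mathcal{S}=\big\{S \;:\; 1\leq|S|\leq D,\ |\fh(S)|>D^{-44|S|}\big\}.
\]
By~\eqref{eq:poincare}, the sets of size more than $D$ have total weight at most $I[f]/(4D)=\frac\eta4\var(f)$. By Corollary~\ref{cor:tail} with $\theta=D^{-22}$, the other non-empty sets outside $\mathcal S$ have total weight at most $I[f]/D^2\leq\frac\eta4\var(f)$. Thus
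\begin{equation}\label{eq:outside}
\sum_{S\neq\emptyset,\ S\notin\mathcal S}\fh(S)^2\leq\frac\eta2\var(f).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take $\eta=1$. By~\eqref{eq:outside}, the family $\mathcal S$ is non-empty, and any member of it will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
A non-empty set with $|\fh(S)|\leq D^{-44D}$ lies outside $\mathcal S$, so these sets contribute at most $\frac\eta2\var(f)$. The empty set is counted only if $\mu=\fh(\emptyset)\leq D^{-44D}\leq\eta/4$, and then it contributes $\mu^2=\frac{\mu}{1-\mu}\var(f)\leq\frac\eta2\var(f)$.
\end{proof}

\subsection{The two-function inequality}\label{sec:two}
The proofs of Theorems~\ref{thm:min}--\ref{thm:ent} are now complete. We close by recovering the estimate from which~\cite{KKLMS} derives them. For $f,g\colon\power{n}\to\R$, put
\[
u_i^2=\sum_{S\ni i}\fh(S)^2,\qquad v_i^2=\sum_{S\ni i}\gh(S)^2,\qquad I[f,g]=\sum_iu_iv_i,
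\]
with $u_i,v_i\geq0$. The following contains~\cite[Corollary 6.7]{KKLMS}, which has the coefficients $\delta^{-10^5d}$, $\delta^{1/16}$ and $\delta$, and stronger assumptions on $g$ and $\delta$.

\begin{corollary}
Let $d\geq1$ and $0<\delta\leq1/d$. Let $f\colon\power{n}\to\power{}$, and let $g\colon\power{n}\to\R$ have degree at most $d$ and mean zero. Then
\[
\inner{f}{g}\leq\delta^{-26d}\,\norm{f}_2^{3/4}\norm{g}_2^{3/4}\max_S|\fh(S)\gh(S)|^{1/4}+\delta\, I[f,g]+\delta\,\norm{f}_2\norm{g}_2.
\]
\end{corollary}
\begin{proof}
By Cauchy--Schwarz, $\inner{f}{g}$ is at most both $I[f,g]$ and $\norm{f}_2\norm{g}_2$. So we may assume that $\delta\leq1/2$ and $f,g\neq0$. The claim is homogeneous in $g$, so we may also assume that $\norm{g}_2=\norm{f}_2$. Let $L=\{i : v_i\geq\delta^2u_i\}$. We divide the sum $\inner{f}{g}=\sum_{1\leq|S|\leq d}\fh(S)\gh(S)$ into three parts.
\begin{enumerate}
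\item \emph{Sets $S\not\subseteq L$.} The weight of $g$ on these sets is at most $\sum_{i\notin L}v_i^2\leq\delta^2I[f,g]$.

\item \emph{Sets $S\subseteq L$ with $|\fh(S)|\leq\delta^{52d}$.} Let $F$ be the average of $f$ over the coordinates outside $L$. It takes values in $[0,1]$, it has $\widehat F(S)=\fh(S)$ for $S\subseteq L$, and
\[
I[F]\leq\sum_{i\in L}I_i[f]=4\sum_{i\in L}u_i^2\leq\delta^{-4}I[f,g].
\]
By Corollary~\ref{cor:tail} with $\theta=\delta^{26}$, the weight of $f$ on these sets is at most $\delta^{26}d^{20}I[F]\leq\delta^2I[f,g]$.

\item \emph{The remaining sets.} By Parseval there are at most $\delta^{-104d}$ of them. By H\"older's inequality, they contribute at most
\[
\max_S|\fh(S)\gh(S)|^{1/4}\cdot\big(\delta^{-104d}\big)^{1/4}\Big(\sum_S|\fh(S)\gh(S)|\Big)^{3/4},
\]
and by Cauchy--Schwarz this is at most the first term of the claimed bound.
\end{enumerate}
By Cauchy--Schwarz again, the first two parts together contribute at most
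$2\delta\norm{f}_2\sqrt{I[f,g]}\leq\delta I[f,g]+\delta\norm{f}_2\norm{g}_2$.
\end{proof}

\end{document}
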